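\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\kpp}{$k$-\texttt{PUSH\&PULL}}

\title{A Short Proof for Multi-Call Rumor Spreading\\ on Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \kpp{} protocol, every node calls $k$ random neighbors per round, and a rumor can cross a call in either direction.
Cruciani, Forster, and de Vos bounded its running time, for $k>\log^3 n$, on graphs whose sets of at most $\alpha n$ nodes have vertex expansion $\phi>1$.
Their proof groups the nodes by degree and treats seven cases.

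We give a short, self-contained proof that treats all degrees alike.
It rests on one elementary inequality about a single round, and its only tail bound is Markov's inequality.
The proof also gives a stronger result: $O(\log_\phi n\cdot\log_k n)$ rounds suffice with high probability for every $\alpha$ above the connectivity threshold, without the additive term that diverges at the threshold.
\end{abstract}

\section{Introduction}
Rumor spreading is a basic model of information dissemination in networks~\cite{Demers}.
One node of an $n$-node graph starts with a rumor.
In each round of the \texttt{PUSH\&PULL} protocol, every node calls a random neighbor, and if either party knew the rumor before the round, then both know it afterwards.

On graphs with \textit{vertex expansion} $\phi\le 1$, Giakkoupis and Sauerwald~\cite{GS} showed that all nodes are informed in $O(\phi^{-1}\log^{2.5}n)$ rounds with high probability.\footnote{\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any fixed $c>0$. Throughout, $n$ is sufficiently large, and $\log_k n$ is read as $1$ if $k>n$.}
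Giakkoupis~\cite{Gia} improved this to the tight bound $O(\phi^{-1}\log n\log\Delta)$, where $\Delta$ is the maximum degree.

To obtain \textit{sub-logarithmic} running times, Cruciani, Forster, and de Vos~\cite{CFV} studied \kpp{}, in which every node calls $k$ neighbors per round, chosen independently and uniformly.
Their main theorem bounds its running time on \textit{small-set vertex expanders}, where $\phi$ may exceed $1$.
Their proof follows~\cite{GS}. It splits the boundary of the informed set into $\log n$ degree classes and sorts the classes into seven cases.
These are handled with Chernoff bounds for negatively associated variables, a bounded differences inequality, and a dense-subgraph claim from~\cite{GS}.
We know of no other proof. In particular, the analysis of~\cite{Gia} is for $k=1$, and its extension to multiple calls is left open in~\cite{CFV}.
We therefore ask:

\begin{center}
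\fbox{\small\textbf{Question:} \textit{Can multi-call rumor spreading be analyzed by one argument for all degrees?}}
\end{center}

\subsection{Our Contribution}
We show that it can.
Consider \emph{any} graph and any informed set $S$.
We prove that after $O(\log_k n)$ rounds, with probability at least $1/2$, the number of informed nodes is at least three quarters of the number of nodes in $S$ and its boundary (Lemma~\ref{lem:phase}).
The proof applies one inequality (Lemma~\ref{lem:sampling}) three times.

On an expander, iterating this statement informs a constant fraction of the nodes.
We then finish by counting edges across cuts, which removes the dependence on $\alpha$ from the running time.
No result from earlier work is used without proof.

\subsection{Formal Statement of Our Results}
\paragraph*{Small-set vertex expanders}
Let $G=(V,E)$ be a simple undirected graph on $n$ nodes, and let $N(v)$ be the set of neighbors of $v$.
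For $S\subseteq V$, let $N[S]$ consist of $S$ and all neighbors of its nodes, and let $\partial S:=N[S]\setminus S$.

\begin{definition}
For $\phi\in(0,n)$ and $\alpha\in(0,\frac12]$, the graph $G$ is a \emph{$(\phi,\alpha)$-expander} if $|\partial S|\ge\phi|S|$ whenever $|S|\le\alpha n$.
\end{definition}

\paragraph*{Rumor spreading}
The main theorem of~\cite{CFV} states that, for $\phi>1$, $\alpha>\frac1{2+2\phi}$, and $k>\log^3 n$, the \kpp{} protocol w.h.p.\ informs all nodes of a $(\phi,\alpha)$-expander in
\begin{equation}\label{eq:old}
 O\Big(\Big(\log_\phi n+\phi^{-1}\big(\alpha-\tfrac1{2+2\phi}\big)^{-1}\Big)\log_k n\Big)
\end{equation}
rounds.
There $\alpha n$ is treated as an integer: the proof selects a set of exactly $\alpha n$ nodes.
We make this rounding explicit.

\begin{theorem}\label{thm:main}
Let $\phi>1$ and $\lfloor\alpha n\rfloor>\frac{n}{2+2\phi}$, let $G$ be a $(\phi,\alpha)$-expander, and let $k>\log^3 n$.
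From any source, \kpp{} w.h.p.\ informs all nodes within
\[
 O\big(\log_{1+\phi}n\cdot\log_k n\big)
\]
rounds.
\end{theorem}

Two remarks relate this statement to the original one.
\begin{itemize}
\item Since $\log_{1+\phi}n\le\log_\phi n$, the theorem implies~\eqref{eq:old} and shows that its second term can be dropped.
\item The rounding is necessary for either bound. If $n$ is even and $\lfloor\alpha n\rfloor\le\frac n{2+2\phi}$, then two disjoint copies of $K_{n/2}$ form a $(\phi,\alpha)$-expander, because $|N[S]|\ge n/2\ge(1+\phi)|S|$ for $0<|S|\le\alpha n$. This can happen with $\alpha>\frac1{2+2\phi}$, for instance when $\phi=\frac n2-1$ and $\alpha=\frac3{2n}$.
\end{itemize}

\subsection{Technical Challenges}
As in~\cite{GS,Gia,CFV}, we show that either the informed set or its neighborhood grows.
The difference lies in how we prove this and in how we finish.

\paragraph*{Dependent Calls}
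We let every node make a Poisson number of calls, as in asynchronous rumor spreading (see~\cite{ACMW}).
The edges then act independently, and an edge $\{u,v\}$ is used at a rate proportional to $1/\deg(u)+1/\deg(v)$.
Giakkoupis~\cite{Gia} already exploits this combined rate of push and pull.
Following~\cite{CFV}, we also split the $k$ calls into independent batches, so that a constant success probability is enough.

\paragraph*{Unequal Degrees}
For each node we track the total rate of its edges to informed nodes.
Roughly speaking, along most edges at the boundary, the next rate of either endpoint is $k^{\Omega(1)}$ times the current rate of the other.
Going back and forth along one edge, the rates would leave their polynomial range after $O(\log_k n)$ rounds, so an endpoint must be informed by then.
We make this precise with Lemma~\ref{lem:sampling}, a weighted form of the exchange argument behind the sampling lemma of G\"artner and Welzl~\cite{GW}.
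Chen and Chen~\cite{CC} use related switching arguments for the components of random $k$-out subgraphs.

\paragraph*{Large Sets}
Near the threshold for $\alpha$, expansion guarantees only a tiny boundary for a set of almost $n/2$ nodes. This causes the second term in~\eqref{eq:old}.
However, $\Omega(n)$ \emph{edges} leave such a set, and one round suffices to use one of them.
We split the graph into at most twelve parts in which the rumor spreads quickly, and join the parts by these edges.
The plan of first reaching a constant fraction of the nodes and then joining a few parts also appears, for a different protocol, in work of Censor-Hillel and Shachnai~\cite{CS}.

\section{Warm-Up: A Poisson Number of Calls}\label{sec:poisson}
From now on, $k>\log^3 n$ and $G$ has no isolated nodes, as is the case in Theorem~\ref{thm:main}.
Let $\lambda:=\sqrt k$.
The \emph{Poisson protocol} is the variant of \kpp{} in which the number of calls of each node in each round is an independent Poisson variable with mean $\lambda$.
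We write $I_t$ for its informed set after $t$ rounds, and $p_t(u,v)$ for the probability that $v\in I_t$ when $I_0=\{u\}$.

Part (a) of the first lemma is the usual symmetry of rumor spreading~\cite{CLP}. Part (b) lets us return to \kpp{}.

\begin{lemma}\label{lem:poisson}
Let $u,v\in V$ and $R\le n$.
\begin{enumerate}
\item[(a)] $p_R(u,v)=p_R(v,u)$.
\item[(b)] If $p_R(u,v)\ge\frac1{12}$, then $R$ rounds of \kpp{} carry a rumor from $u$ to $v$ with probability $1-n^{-\omega(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The rumor gets from $u$ to $v$ exactly if there are nodes $u=x_0,\dots,x_R=v$ such that, for each $t$, the nodes $x_{t-1}$ and $x_t$ are equal or joined by a call in round $t$.
Reversing the order of the rounds preserves the distribution of the calls and exchanges the roles of $u$ and $v$.

(b) Run $L:=\lfloor\sqrt k/2\rfloor$ independent copies of the Poisson protocol.
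The total number $Q$ of calls of a node in a round is Poisson with mean at most $k/2$, so $\P[Q>k]\le\E[2^Q]/2^k\le(\sqrt e/2)^k$.
Let \kpp{} use the first $k$ of these calls, adding fresh ones if $Q<k$.
It fails only if all copies fail or some $Q$ exceeds $k$.
This has probability at most $(11/12)^L+n^2(\sqrt e/2)^k=n^{-\omega(1)}$.
\end{proof}

For an edge $\{u,v\}$ and a node $v$, define the rates
\[
 r(u,v):=\frac1{\deg(u)}+\frac1{\deg(v)}
 \qquad\text{and}\qquad
 a_t(v):=\sum_{u\in N(v)\cap I_t}r(u,v).
\]
Note that $a_t(v)$ is non-decreasing in $t$ and at most $\deg(v)+1\le n$.
By Poisson splitting, the numbers of calls on the edges in a round are independent Poisson variables with means $\lambda r(u,v)$.
Hence, given $I_t$, each node $v\notin I_t$ joins $I_{t+1}$ with probability $1-e^{-\lambda a_t(v)}$, independently of the other nodes and of earlier rounds.

\begin{lemma}\label{lem:sampling}
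Let $f(v,J)\ge0$ be defined for $v\in J\subseteq V$, and suppose that $\sum_{v\in J}f(v,J)\le C$ for every $J$.
Then, conditioned on any outcome of the first $t$ rounds,
\[
 \E\Big[\sum_{v\notin I_{t+1}}a_t(v)\,f\big(v,I_{t+1}\cup\{v\}\big)\Big]\le\frac C\lambda .
\]
\end{lemma}
\begin{proof}
Since $xe^{-x}\le1-e^{-x}$, every node $v$ satisfies $\lambda a_t(v)\,\P[v\notin I_{t+1}]\le\P[v\in I_{t+1}]$; for $v\in I_t$ the left side is zero.
The set $I_{t+1}\cup\{v\}$ is independent of the event $v\in I_{t+1}$, so
\[
 \lambda a_t(v)\,\E\big[\mathbf 1_{v\notin I_{t+1}}f(v,I_{t+1}\cup\{v\})\big]
 \le\E\big[\mathbf 1_{v\in I_{t+1}}f(v,I_{t+1}\cup\{v\})\big].
\]
Summed over $v$, the right side is $\E\big[\sum_{v\in I_{t+1}}f(v,I_{t+1})\big]\le C$.
\end{proof}

\section{Multi-Call Rumor Spreading on Small-Set Vertex Expanders}
In this section we prove Theorem~\ref{thm:main}. Let
\[
 K:=k^{1/15}\qquad\text{and}\qquad T:=\lceil2\log_K n\rceil=O(\log_k n).
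\]
The main lemma says that, unless the neighborhood of the informed set grows by a factor $K$ in the next round, most of it is soon informed.
It needs no expansion. We prove it in Section~\ref{sec:main}.

\begin{lemma}\label{lem:main}
Start the Poisson protocol from any nonempty set $I_0$, and let $m:=|N[I_0]|$. Then
\[
 \P\Big[\,|N[I_1]|\le Km\ \text{ and }\ |I_{T+2}|<\tfrac34m\,\Big]\le\frac{28K^2}{\lambda}.
\]
\end{lemma}

The neighborhood cannot grow by a factor $K$ for long, which gives the following.

\begin{lemma}\label{lem:phase}
For any nonempty $I_0$, we have $|I_{2T+1}|\ge\frac34|N[I_0]|$ with probability at least $\frac12$.
\end{lemma}
\begin{proof}
As $K^T>n$, some $t\in\{0,\dots,T-1\}$ satisfies $|N[I_{t+1}]|\le K|N[I_t]|$.
Apply Lemma~\ref{lem:main} from each of these $T$ starting times.
Except with probability $28TK^2/\lambda$, every such $t$ has $|I_{t+T+2}|\ge\frac34|N[I_t]|\ge\frac34|N[I_0]|$.
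Since $T=O(\log n)=O(k^{1/3})$, the failure probability is $O(k^{1/3+2/15-1/2})=o(1)$.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:main}. We use expansion only in the following form:
\begin{equation}\label{eq:exp}
 \text{if }|N[S]|\le n/2,\text{ then }|N[S]|\ge(1+\phi)|S|.
\end{equation}
For $|S|\le\alpha n$ this is the definition.
A larger $S$ has a subset of size $\lfloor\alpha n\rfloor$, and so $|N[S]|\ge(1+\phi)\lfloor\alpha n\rfloor>n/2$.

\begin{lemma}\label{lem:cut}
At least $|X|/2$ edges leave any set $X$ of at most $n/2$ nodes.
\end{lemma}
\begin{proof}
Let $Y$ be the set of nodes of $X$ with no neighbor outside $X$.
Then $N[Y]\subseteq X$, so~\eqref{eq:exp} gives $|X|\ge(1+\phi)|Y|\ge2|Y|$.
Every node of $X\setminus Y$ has an edge that leaves $X$.
\end{proof}

Let $s:=\lceil2\log_{1+\phi}n\rceil$ and $R:=4s(2T+1)$.
Then $R=O(\log_{1+\phi}n\cdot\log_k n)$, and in particular $R\le n$.

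\begin{lemma}\label{lem:fraction}
For every node $u$, at least $n/12$ nodes $v$ satisfy $p_R(u,v)\ge\frac1{12}$.
\end{lemma}
\begin{proof}
Start the Poisson protocol from $u$ and divide time into phases of $2T+1$ rounds.
A phase that starts with informed set $S$ \emph{succeeds} if it ends with at least $\frac34|N[S]|$ informed nodes.
By~\eqref{eq:exp}, a successful phase either ends with more than $3n/8$ informed nodes or multiplies their number by at least $\frac34(1+\phi)\ge\sqrt{1+\phi}$.
So more than $3n/8$ nodes are informed after $s$ successes.

By Lemma~\ref{lem:phase}, each phase succeeds with probability at least $\frac12$, whatever happened before.
The $s$-th success thus takes at most $2s$ phases in expectation, and at most $4s$ phases with probability at least $\frac12$.
Hence $\sum_v p_R(u,v)=\E|I_R|\ge 3n/16>n/6$.
The terms below $\frac1{12}$ contribute at most $n/12$, and every other term is at most $1$.
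\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the graph on $V$ that joins distinct nodes $u,v$ if $p_R(u,v)\ge\frac1{12}$.
It is undirected by Lemma~\ref{lem:poisson}(a), and its closed neighborhoods have at least $n/12$ nodes by Lemma~\ref{lem:fraction}.
So $H$ has at most $12$ components, each of size at least $n/12$.
Each has diameter at most $35$, since taking every third node of a shortest path of length $36$ would give $13$ disjoint closed neighborhoods.

Run \kpp{} for $12$ stages, each consisting of $35$ blocks of $R$ rounds and one final round.
Fix a stage, and let $X$ be the union of the components of $H$ that contain an informed node at its start.
By Lemma~\ref{lem:poisson}(b) and a union bound, w.h.p.\ each block informs all $H$-neighbors of the nodes informed before it.
So all of $X$ is informed after the $35$ blocks.

If $X\ne V$, then both $X$ and $V\setminus X$ have at least $n/12$ nodes.
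By Lemma~\ref{lem:cut}, applied to the smaller of the two, at least $n/24$ edges of $G$ join them.
The probability that no node of $X$ calls a node outside $X$ in the final round is therefore
\[
 \prod_{u\in X}\Big(1-\frac{|N(u)\setminus X|}{\deg(u)}\Big)^k
 \le\exp\Big(-\frac kn\sum_{u\in X}|N(u)\setminus X|\Big)\le e^{-k/24}=n^{-\omega(1)}.
\]
Thus w.h.p.\ every stage either informs all nodes or reaches a new component of $H$.
The latter can happen at most $11$ times, so all nodes are informed after $12(35R+1)=O(R)$ rounds.
\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:main}}{the Main Lemma}}\label{sec:main}
Let $M:=Km$, and let $\mathcal A$ be the event $|N[I_1]|\le M$.
An \emph{arc} is an ordered pair $(u,w)$ with $u\in\partial I_0$ and $w\in N(u)$, and its \emph{weight} is $1/\deg(u)$.
We call the arc
\begin{itemize}
\item \emph{cold} if $a_1(w)<1/\deg(u)$;
\item \emph{stuck} if it is not cold and $u,w\notin I_{T+1}$;
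\item \emph{missed} if $w\in I_{T+1}$ and $u\notin I_{T+2}$.
\end{itemize}
Let $W_{\rm cold}$, $W_{\rm stuck}$, and $W_{\rm missed}$ be the total weights of the three kinds.
The arcs out of a node $u\in\partial I_0$ have total weight $1$, and if $u\notin I_{T+2}$, then each of them is of at least one kind. Hence
\begin{equation}\label{eq:split}
 m-|I_{T+2}|\le|\partial I_0\setminus I_{T+2}|\le W_{\rm cold}+W_{\rm stuck}+W_{\rm missed}.
\end{equation}

We bound each term by Lemma~\ref{lem:sampling}.
To build the functions $f$, let every node $w$ with a neighbor in a set $J$ divide one unit among these neighbors in proportion to the rates.
That is, $v\in J\cap N(w)$ receives the \emph{share}
\[
 \sigma_J(v,w):=\frac{r(v,w)}{\sum_{x\in J\cap N(w)}r(x,w)}.
\]
For $v\notin I_{t+1}$, $w\in N(v)$, and any $0<\rho\le r(v,w)$, we have
\begin{equation}\label{eq:share}
 \sigma_{I_{t+1}\cup\{v\}}(v,w)=\frac{r(v,w)}{a_{t+1}(w)+r(v,w)}\ge\frac{\rho}{a_{t+1}(w)+\rho}.
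\end{equation}

\paragraph*{Cold arcs}
Let
\[
 f(v,J):=\min\Big\{M,\ \sum_{w\in N(v)}\sigma_J(v,w)\Big\}\quad\text{if }|N[J\setminus\{v\}]|\le M,
\]
and $f(v,J):=0$ otherwise.
Then $\sum_{v\in J}f(v,J)\le2M$.
Indeed, suppose that $f(v_0,J)>0$ for some $v_0$.
This term is at most $M$, and the other nodes of $J$ receive all their shares from the at most $M$ nodes of $N[J\setminus\{v_0\}]$.

Suppose that $\mathcal A$ holds and that $c\ge1$ cold arcs leave $u\in\partial I_0$.
Then $u\notin I_1$, since otherwise every $w\in N(u)$ would have $a_1(w)\ge1/\deg(u)$.
By~\eqref{eq:share} with $\rho=1/\deg(u)$, each cold arc $(u,w)$ has $\sigma_{I_1\cup\{u\}}(u,w)\ge\frac12$.
Moreover, $u$ has a neighbor in $I_0$, whose degree is at most $m\le M$. Therefore
\[
 a_0(u)\,f(u,I_1\cup\{u\})\ge\Big(\frac1M+\frac1{\deg(u)}\Big)\min\Big\{M,\frac c2\Big\}
 \ge\min\Big\{1,\frac c{2\deg(u)}\Big\}=\frac c{2\deg(u)}.
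\]
The right side is half the weight of the cold arcs out of $u$.
Summing over $u$ and applying Lemma~\ref{lem:sampling} with $t=0$ gives
\begin{equation}\label{eq:cold}
 \E[\mathbf 1_{\mathcal A}W_{\rm cold}]\le4M/\lambda.
\end{equation}

\paragraph*{Stuck arcs}
Condition on an outcome of the first round in which $\mathcal A$ holds.
Then $U:=N[I_1]$ is a fixed set, and $f(v,J):=\sum_{w\in N(v)\cap U}\sigma_J(v,w)$ satisfies $\sum_{v\in J}f(v,J)\le|U|\le M$.
By Lemma~\ref{lem:sampling}, each of the sums
\[
 Z_t:=\sum_{v\notin I_{t+1}}\ \sum_{w\in N(v)\cap U}a_t(v)\,\sigma_{I_{t+1}\cup\{v\}}(v,w),\qquad t=1,\dots,T,
\]
has conditional expectation at most $M/\lambda$.

Consider a stuck arc $(u,w)$ of weight $\rho=1/\deg(u)$.
We have $a_1(u)\ge\rho$ because $u\in\partial I_0$, and $a_1(w)\ge\rho$ because the arc is not cold.
So both endpoints lie in $U$, and their rates stay in $[\rho,n]\subseteq[1/n,n]$ for all $t\ge1$.
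Go back and forth along the arc: let $x_t:=u$ for odd $t$ and $x_t:=w$ for even $t$.
Neither endpoint is in $I_{T+1}$, so for each $t\le T$ the ordered pair $(x_t,x_{t+1})$ indexes a term of $Z_t$.
By~\eqref{eq:share} and the AM--GM inequality, these $T$ terms add up to at least
\[
 \frac\rho2\sum_{t=1}^T\frac{a_t(x_t)}{a_{t+1}(x_{t+1})}
 \ge\frac{\rho T}2\Big(\frac{a_1(x_1)}{a_{T+1}(x_{T+1})}\Big)^{1/T}
 \ge\frac{\rho T}2\,n^{-2/T}\ge\frac{\rho T}{2K}.
\]
Different arcs use different terms of $Z_t$, since the pair is the arc itself for odd $t$ and its reverse for even $t$.
Hence $\sum_{t=1}^T Z_t\ge\frac T{2K}W_{\rm stuck}$.
Taking expectations and then averaging over the first round gives
\begin{equation}\label{eq:stuck}
 \E[\mathbf 1_{\mathcal A}W_{\rm stuck}]\le2KM/\lambda.
\end{equation}

\paragraph*{Missed arcs}
The missed arcs out of a node $u\in\partial I_0\setminus I_{T+2}$ have total weight $|N(u)\cap I_{T+1}|/\deg(u)\le a_{T+1}(u)$.
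Lemma~\ref{lem:sampling} with $t=T+1$, $f(v,J):=\mathbf 1_{v\in\partial I_0}$, and $C=m$ gives
\begin{equation}\label{eq:missed}
 \E[W_{\rm missed}]\le m/\lambda.
\end{equation}

The bounds~\eqref{eq:cold}, \eqref{eq:stuck}, and~\eqref{eq:missed} add up to at most $7K^2m/\lambda$.
By~\eqref{eq:split} and Markov's inequality, the probability that $\mathcal A$ holds and $m-|I_{T+2}|>m/4$ is at most $28K^2/\lambda$.
This proves Lemma~\ref{lem:main}.\qed

\end{document}
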